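\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem*{geolem}{Geodesic Lemma}
\newtheorem*{winlem}{Window Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{rmk*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}

\title[]{Groups of exponential growth have positive entropy in a random environment with all moments below one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Kaimanovich and Vershik \cite{KV} conjectured that every group of exponential growth carries a random walk with non-trivial Poisson boundary. Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} proved this for all finitely generated groups that are not virtually nilpotent, but their construction gives no power moment. Bartholdi and Erschler \cite{BE} showed that the step distribution cannot always be finitely supported. Power moments are known for particular groups, where they yield lower bounds on growth; see Erschler \cite{Er} and Erschler and Zheng \cite{EZ}. This leaves the question whether every group of exponential growth has a non-Liouville measure with finite $\alpha$-moment for all $\alpha<1$. We know of no general answer for any $\alpha>0$.

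This note gives a positive answer, for every group of exponential growth, in the setting of random walks with random transition probabilities \cite{KKR}. We construct independent, identically distributed shifts $U_1,U_2,\dots$ with all moments below one and the following property. If $X_1,X_2,\dots$ are the steps of a simple random walk, then, for almost every \emph{fixed} sequence of shifts, $U_1X_1\cdots U_nX_n$ has linear entropy and a non-trivial tail boundary. The range $\alpha<1$ is optimal. We do not settle the original question, in which the shifts are averaged out; we deduce it only for a class of abelian extensions. As in \cite{FHTV,EZ}, the shifts live on a sparse sequence of scales. Here they are pieces of a random geodesic, and consecutive scales are compared by the chain rule for entropy, applied alternately towards the past and towards the future.

\medskip

Fix a group $\Gamma$ with a finite symmetric generating set $S$ and balls $B_r$, and assume that
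\[
v(\Gamma)=\lim_r \tfrac1r\log|B_r|=\inf_r\tfrac1r\log|B_r|
\]
is positive. Quotients of $\Gamma$ are generated by the image of $S$. We write $H$ for entropy and $I$ for mutual information. In every conditional entropy below, the variable takes finitely many values once the conditioning is fixed. A word that appears in a product stands for the element it represents. We often use that $I(Y;ZY)=H(ZY)-H(Z)$ when $Y$ and $Z$ are independent.

The first lemma is Misiurewicz's construction of a measure of maximal entropy \cite{Mi}, applied to normal forms.

\begin{geolem}
There is a stationary $S$-valued process $(x_j)_{j\geq1}$ such that, for every $\ell$, the product $x_1\cdots x_\ell$ determines the word $(x_1,\dots,x_\ell)$, and
\[
h:=\lim_\ell \tfrac1\ell H(x_1,\dots,x_\ell)\geq v(\Gamma).
\]
\end{geolem}

\begin{proof}
Order $S$, and call a word \emph{normal} if it is lexicographically first among the shortest words with the same product. Subwords of normal words are normal. The number of normal words of length $N$ is the size of a sphere. It is submultiplicative in $N$, and hence at least $e^{v(\Gamma)N}$.

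Let $y$ be a uniformly random normal word of length $N$, and let $m_{N,\ell}$ be the law of its subword of length $\ell$ at a uniformly random position. There are $\ell$ ways, one for each offset, to cut $y$ into consecutive blocks of length $\ell$ and at most $2\ell$ further letters. Summing over them, and using subadditivity and concavity of entropy, we get
\[
\ell N v(\Gamma)\leq \ell H(y)\leq N H(m_{N,\ell})+2\ell^2\log|S|.
\]
Let $N\to\infty$ along a subsequence on which $m_{N,\ell}$ converges for every $\ell$. The limits are supported on normal words, have entropy at least $\ell v(\Gamma)$, and are consistent under deletion of the first or of the last letter. They are therefore the marginals of the required process.
\end{proof}

Fix such a process, and let $m_\ell$ be the law of $x_1\cdots x_\ell$. By stationarity, a block of $\ell$ letters has entropy at least $h\ell$ conditionally on any adjacent block, on either side. For a finitely supported probability measure $\pi$ on $\Gamma$, put
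\[
\Delta_\ell(\pi)=H(\pi*m_\ell)-H(\pi),\qquad \Delta'_\ell(\pi)=H(m_\ell*\pi)-H(\pi).
\]
The next lemma is a version, for dependent increments, of the concavity of entropy along a random walk \cite{KV}.

\begin{winlem}
Let $V_1,\dots,V_J$ be consecutive blocks of the process, each of length $L$, and let $Z$ be independent of them, with finitely supported law $\pi$. Put $\delta=JH(V_1)-H(V_1,\dots,V_J)$. Then
\begin{align*}
\sum_{j=1}^J I(V_j\,;\,ZV_1\cdots V_j\mid V_1,\dots,V_{j-1})&\geq \Delta_{JL}(\pi)-\delta,\\
\sum_{j=1}^J I(V_j\,;\,V_j\cdots V_JZ\mid V_{j+1},\dots,V_J)&\geq \Delta'_{JL}(\pi)-\delta.
\end{align*}
\end{winlem}

\begin{proof}
Let $Z_j=ZV_1\cdots V_j$. Since $H(Z_j\mid V_j)=H(Z_{j-1}\mid V_j)\leq H(Z_{j-1})$, we have
\[
H(Z_j)-H(Z_{j-1})\leq I(V_j;Z_j)\leq I(V_j;V_{<j})+I(V_j;Z_j\mid V_{<j}).
\]
Summed over $j$, the left side gives $\Delta_{JL}(\pi)$ and the terms $I(V_j;V_{<j})$ give $\delta$. The second inequality is the mirror image of the first.
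\end{proof}

We now define the shifts. For $k\geq1$, let
\[
L_k=2^{k^2},\qquad J_k=\frac{L_{k+1}}{L_k},\qquad D_k=\frac{(k!)^2}{4},\qquad p_k=\frac{D_k}{L_k},\qquad h_k=\frac{H(m_{L_k})}{L_k}.
\]
Then $\sum_k p_k<1/4$ and $h_k\to h$. To draw a \emph{piece of level $k$}, take consecutive blocks $V_1,\dots,V_{J_k}$ of length $L_k$ from the process, and an independent uniform index $j\in\{1,\dots,J_k\}$. The piece is
\[
V_1\cdots V_{j-1}\,V_j\quad\text{if $k$ is even},\qquad\qquad V_j\,V_{j+1}\cdots V_{J_k}\quad\text{if $k$ is odd}.
\]
We call $A=V_j$ its \emph{window}. Its \emph{frame} $F$ consists of $j$ and the other blocks that occur in the piece. Thus the window comes last at even levels and first at odd levels. In both cases its product has law $m_{L_k}$, and $H(A\mid F)\geq hL_k$.

Let $\nu_k$ be the law in $\Gamma$ of a piece of level $k$, and let $\check\nu_k$ be the law of its inverse. Choose a symmetric probability measure $\eta$ with full support and finite first moment, and set
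\[
\nu=\sum_{k\geq1}p_k(\nu_k+\check\nu_k)+\Big(1-2\sum_{k\geq1}p_k\Big)\eta .
\]
This measure is symmetric and has full support. It has finite $\alpha$-moment for every $\alpha<1$, because
\[
\sum_k p_kL_{k+1}^\alpha=\frac14\sum_k (k!)^2\,2^{-(1-\alpha)k^2+\alpha(2k+1)}<\infty .
\]

Let $\lambda$ be any finitely supported probability measure on $\Gamma$. Take independent variables $U_i$ of law $\nu$ and $X_i$ of law $\lambda$, and put
\[
W_n=U_1X_1U_2X_2\cdots U_nX_n,\qquad W_0=e.
\]
Let $\pi_i$ be the conditional law of $W_{i-1}$ given $U_1,\dots,U_{i-1}$. The main estimate says that a long block of the process, appended to the walk, adds nearly all of its entropy.

\begin{prop*}
For every $n\geq1$ and every odd $l$,
\[
\frac1{nL_l}\sum_{i=1}^n\E\,\Delta_{L_l}(\pi_i)\;\geq\; h-(h_l-h)-\frac{\log|S|}{l}-\frac{H(\lambda)}{D_l}.
\]
\end{prop*}

\begin{proof}
Fix $n$. We generate $U_i$ by first drawing a level $\kappa_i$, equal to $k\geq1$ with probability $p_k$, and to $0$ otherwise. If $\kappa_i=k\geq1$, then $U_i$ is a piece of level $k$, with window $A_i$ and frame $F_i$. If $\kappa_i=0$, then $U_i$ is drawn from the remaining part of $\nu$; in this case we put $F_i=U_i$ and there is no window. By the \emph{data} we mean all the variables $\kappa_i,F_i,A_i,X_i$ with $i\leq n$.

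For $k\geq1$, the \emph{$k$-data} are the variables $A_i^k$, where $A^k_i=A_i$ if $\kappa_i=k$ and $A_i^k$ is empty otherwise. The \emph{$0$-data} are the $X_i$. For $k\geq0$, let $\mathcal E_k$ denote all the data except the $k$-data, and put
\[
E_k=H(W_n\mid\mathcal E_k).
\]
Then $E_0\leq nH(\lambda)$, and $E_k\leq nD_k\log|S|$ for $k\geq1$.

Write $W_n=W_{i-1}U_iQ_i$. Let $\pi_i^k$ and $\rho_i^k$ be the conditional laws of $W_{i-1}$ and $Q_i$ given $\mathcal E_k$. These random measures are finitely supported and independent of $(\kappa_i,F_i,A_i)$, and $\pi_i^0=\pi_i$. Put
\[
R(k,l)=\sum_{i=1}^n\E\,\Delta_{L_l}(\pi_i^k),\qquad R'(k,l)=\sum_{i=1}^n\E\,\Delta'_{L_l}(\rho_i^k).
\]

We first show that, for even $k\geq2$,
\begin{equation}\label{down}
\frac{E_k}{D_k}\geq\frac{R(k,k+1)}{L_{k+1}}-n(h_k-h_{k+1}).
\end{equation}
Since $W_n$ is determined by $\mathcal E_k$ and the $k$-data, the chain rule gives
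\[
E_k=\sum_{i=1}^n I\big(A_i^k;W_n\mid\mathcal E_k,A^k_{i+1},\dots,A^k_n\big).
\]
In the $i$th term $Q_i$ is known, so $W_n$ may be replaced by $W_{i-1}U_i$. Moreover $W_{i-1}$ has conditional law $\pi_i^k$ and is conditionally independent of $A_i^k$. Only the event $\kappa_i=k$ contributes, and on it $U_i=V_1\cdots V_j$ with $j$ uniform. By the Window Lemma, in which $\delta=L_{k+1}(h_k-h_{k+1})$, the $i$th term is at least
\[
\frac{p_k}{J_k}\Big(\E\,\Delta_{L_{k+1}}(\pi_i^k)-L_{k+1}(h_k-h_{k+1})\Big).
\]
As $p_k/J_k=D_k/L_{k+1}$, this proves \eqref{down}. For odd $k$, we instead condition the $i$th term on $A^k_1,\dots,A^k_{i-1}$. Then $W_n$ may be replaced by $U_iQ_i$, and the second half of the Window Lemma gives \eqref{down} with $R'$ in place of $R$.

Next we show that, for odd $l$ and any $k\geq0$ with $k\neq l$,
\begin{equation}\label{up}
p_l\,R(k,l)\geq E_l-E_k.
\end{equation}
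Let $\mathcal F$ denote all the data except the $k$-data and the $l$-data. Since $H(W_n\mid\mathcal F)\geq E_l$,
\[
E_l-E_k\leq H(W_n\mid\mathcal F)-E_k=\sum_{i=1}^nI\big(A_i^l;W_n\mid\mathcal F,A^l_1,\dots,A^l_{i-1}\big).
\]
In the $i$th term, add to the conditioning $X_i$ and all the data of index greater than $i$. These variables are conditionally independent of $A_i^l$, so the term does not decrease. Only the event $\kappa_i=l$ contributes. On this event the window comes first in $U_i$, so everything to its right is now known, and $W_n$ may be replaced by $W_{i-1}A_i$. Here $W_{i-1}$ has conditional law $\pi_i^k$. Finally, if $Z$ has law $\pi$ and is independent of the piece $(A,F)$, then
\[
I(A;ZA\mid F)=H(ZA\mid F)-H(Z)\leq H(ZA)-H(Z)=\Delta_{L_l}(\pi).
\]
So the $i$th term is at most $p_l\,\E\,\Delta_{L_l}(\pi_i^k)$, which proves \eqref{up}. If $l\geq2$ is even and $k\geq1$ is different from $l$, the window comes last in a piece of level $l$. We then run the chain rule in the opposite order and reveal the data of index less than $i$. This gives \eqref{up} with $R'$ in place of $R$.

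Now put $g_k=E_k/(nD_k)\leq\log|S|$ for $k\geq1$. Because the windows alternate sides, we can combine \eqref{down} with \eqref{up} for $l=k+1$, using $R$ when $k$ is even and $R'$ when $k$ is odd. In both cases
\begin{equation}\label{rec}
g_k\geq g_{k+1}-\frac{D_k}{D_{k+1}}\,g_k-(h_k-h_{k+1})\geq g_{k+1}-\frac{\log|S|}{(k+1)^2}-(h_k-h_{k+1}).
\end{equation}
If exactly one of $U_1,\dots,U_n$ has level $k$, then $W_n$ and $\mathcal E_k$ determine the product of its window, and hence the window itself. Therefore
\[
E_k\geq np_k(1-p_k)^{n-1}hL_k .
\]
Since $n$ is fixed and $p_k\to0$, it follows that $\liminf_k g_k\geq h$. Summing \eqref{rec} over $k\geq l$ gives
\[
g_l\geq h-(h_l-h)-\frac{\log|S|}{l}.
\]
Lastly, \eqref{up} with $k=0$ gives $R(0,l)/(nL_l)\geq g_l-H(\lambda)/D_l$.
\end{proof}

Let $N_\lambda$ be the normal closure of $\{st^{-1}:s,t\in\supp\lambda\}$. Note that $\nu$ does not depend on $\lambda$.

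\begin{thm*}
Let $\Gamma$ be a finitely generated group of exponential growth. The measure $\nu$ is symmetric, has finite $\alpha$-moment for all $\alpha<1$, and has the following property. For every finitely supported probability measure $\lambda$ with $v(\Gamma/N_\lambda)<v(\Gamma)$, there is $c>0$ such that
\[
H(U_1X_1\cdots U_nX_n\mid U_1,\dots,U_n)\geq cn\qquad\text{for all }n.
\]
In particular, this holds whenever $\supp\lambda$ generates $\Gamma$.
\end{thm*}

\begin{proof}
If $\supp\lambda$ generates $\Gamma$, then $\Gamma/N_\lambda$ is cyclic, so the last sentence follows from the rest. Write $N=N_\lambda$ and $H_n=H(W_n\mid U_1,\dots,U_n)$. The sequence $H_n$ is subadditive, so if the conclusion fails, then $H_n/n\to0$. We assume this and show that $v(\Gamma/N)\geq v(\Gamma)$.

For $y\in\Gamma$, let $\theta_i(y)=\|\pi_iy-\pi_i\|_1$, where $\pi_iy$ is the right translate of $\pi_i$. Then $\theta_i(y^{-1})=\theta_i(y)$ and $\theta_i(yz)\leq\theta_i(y)+\theta_i(z)$. Hence the elements $y$ with
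\begin{equation}\label{absorbed}
\frac1n\sum_{i=1}^n\E\,\theta_i(y)\longrightarrow0
\end{equation}
form a subgroup of $\Gamma$. Fix $u\in\Gamma$ and distinct $s,t\in\supp\lambda$, and let $\lambda_{\min}$ be the smallest atom of $\lambda$. Pinsker's inequality shows that, if $Z$ has law $\pi$ and is independent of $X_i$, then
\[
I(X_i;ZuX_i)\geq\frac{\lambda_{\min}}4\|\pi us-\pi ut\|_1^2 .
\]
By the chain rule,
\[
H_n=\sum_{i=1}^nI(X_i;W_{i-1}U_iX_i\mid U_1,\dots,U_i)\geq\frac{\nu(u)\lambda_{\min}}4\sum_{i=1}^n\E\big[\theta_i(ust^{-1}u^{-1})^2\big].
\]
Since $\nu(u)>0$, the Cauchy--Schwarz inequality gives \eqref{absorbed} for $y=ust^{-1}u^{-1}$. Thus \eqref{absorbed} holds for all $y\in N$.

Now fix $L$ and a value of $\pi_i$. Let $w$ and $Z$ be independent, with laws $m_L$ and $\pi_i$. Then
\[
\Delta_L(\pi_i)=I(w;Zw)\leq H(wN)+I(w;Zw\mid wN).
\]
The first term is at most $\log|B_LN/N|$. For the second, fix a coset of $N$, let $C$ be its intersection with $B_L$, and choose $b\in C$. The measures $\pi_ia$, for $a\in C$, have a common part of mass
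\[
q=\sum_z\min_{a\in C}(\pi_ia)(z)\geq1-\sum_{a\in C}\|\pi_ia-\pi_ib\|_1\geq1-\sum_{y\in N\cap B_{2L}}\theta_i(y).
\]
Mutual information is convex in the conditional law of the output. Hence, given this coset, the mutual information of $w$ and $Zw$ is at most $(1-q)\log|B_L|$. So
\[
\Delta_L(\pi_i)\leq\log|B_LN/N|+\log|B_L|\sum_{y\in N\cap B_{2L}}\theta_i(y).
\]
Take $L=L_l$ with $l$ odd, take expectations, average over $i\leq n$, and let $n\to\infty$. By \eqref{absorbed} and the Proposition,
\[
h-(h_l-h)-\frac{\log|S|}{l}-\frac{H(\lambda)}{D_l}\leq\frac1{L_l}\log|B_{L_l}N/N|.
\]
Letting $l\to\infty$ gives $v(\Gamma)\leq h\leq v(\Gamma/N)$.
\end{proof}

\begin{cor*}
Let $\lambda$ be as in the Theorem. For $\nu^{\mathbb N}$-almost every sequence $u=(u_i)$, we have $|u_1|+\dots+|u_n|\leq n^{1+o(1)}$, and the Markov chain $W_n^u=u_1X_1\cdots u_nX_n$ has positive asymptotic entropy and a non-trivial tail $\sigma$-algebra.
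\end{cor*}

\begin{proof}
The bound on the lengths is the Marcinkiewicz--Zygmund law of large numbers. By Kingman's subadditive ergodic theorem, $H(W_n^u)/n$ converges almost surely to $c=\lim_nH_n/n>0$.

Let $T$ be the shift on sequences, and put $a_n(u)=I(X_1;W_n^u)$. This is non-increasing in $n$; call its limit $a(u)$. The chain rule gives
\[
H(W_n^u)=\sum_{i=1}^nI(X_i;W_n^u\mid X_1,\dots,X_{i-1})=\sum_{i=1}^na_{n-i+1}(T^{i-1}u),
\]
so $\E\,a=c$. By ergodicity, for almost every $u$ there is $i$ with $a(T^{i-1}u)>0$. Then $I(X_1,\dots,X_i;W^u_n)\geq a(T^{i-1}u)$ for all $n\geq i$. By the Markov property and reverse martingale convergence, the left side tends to the mutual information of $(X_1,\dots,X_i)$ and the tail $\sigma$-algebra. The latter is therefore non-trivial.
\end{proof}

To pass to an ordinary random walk, we use the entropy criterion \cite{De,KV}: a measure $\mu$ of finite entropy has non-trivial Poisson boundary if and only if $\lim_nH(\mu^{*n})/n>0$.

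\begin{cor*}
Suppose that $\Gamma$ has exponential growth and an abelian normal subgroup $M$ with $|B_rM/M|\leq\exp(Kr^\beta)$ for all $r$, where $K>0$ and $0<\beta<1$. Then $\Gamma$ carries a symmetric generating measure of finite entropy, with finite $\alpha$-moment for all $\alpha<1$, whose Poisson boundary is non-trivial.
\end{cor*}

\begin{proof}
Choose $r$ with $\log|B_rM/M|<rv(\Gamma)$. Let $\lambda_0$ be uniform on $M\cap B_{2r}$, and let $\lambda=\lambda_0*\lambda_0$. The ball $B_r$ has images of equal size in $\Gamma/N_\lambda$ and in $\Gamma/M$, so $v(\Gamma/N_\lambda)<v(\Gamma)$ and the Theorem applies. With $G_i=U_1\cdots U_i$, we have
\[
W_n=(G_1X_1G_1^{-1})\cdots(G_nX_nG_n^{-1})\,G_n .
\]
Since $M$ is abelian, $H_n$ is unchanged if each $U_i$ is replaced by another element of its coset.

Choose a shortest element $\sigma(\gamma)$ in each coset $\gamma\in\Gamma/M$. If $|U_i|>1$, replace $U_i$ by $\sigma(U_iM)$ or by $\sigma(U_i^{-1}M)^{-1}$, according to an independent fair coin. The new law $\nu'$ is symmetric, charges $S$, and has all moments below one. Its entropy is at most
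\[
H(|U_1|)+\log(|B_1|+2)+K\,\E|U_1|^\beta<\infty .
\]
The measure $\mu=\lambda_0*\nu'*\lambda_0$ has the same properties, and
\[
H(\mu^{*(n+1)})\geq H\big((\nu'*\lambda)^{*n}\big)\geq H_n\geq cn .\qedhere
\]
\end{proof}

\begin{rmk*}
The Theorem fails for $\alpha=1$. Let $\Gamma=(\mathbb Z/2\mathbb Z)\wr\mathbb Z$, let $\lambda$ be symmetric and finitely supported, and let the $U_i$ be symmetric with finite first moment. Up to time $n$, the projected walk on $\mathbb Z$ stays within distance $o(n)$ of the origin, and every $U_i$ has length $o(n)$. So $W_n$ lies in a fixed set of size $e^{o(n)}$ with probability tending to $1$. Given the shifts, it takes at most $|\supp\lambda|^n$ values, and hence $H_n=o(n)$.

The measure $\nu$ has infinite entropy, since $\sum_kp_kL_k=\infty$. For this reason the entropy criterion does not apply to $\nu*\lambda$, and we do not claim that its Poisson boundary is non-trivial. The question in the opening paragraph would have a positive answer if $\nu$ could always be chosen with finite entropy.
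\end{rmk*}

\end{document}
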